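\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}

\title{Undecidable inequalities for record indices and age-ordered frequencies\\ in exchangeable partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of an exchangeable random partition of $\N$ is determined by the law of its record indices $1=i_1<i_2<\ldots$, the least elements of its blocks. For Gibbs partitions these laws are known explicitly, and Pitman asked which laws occur in general. We show that no algorithm recognizes the linear inequalities which delimit them. More precisely, there is an integer $n$ for which it is undecidable whether a given rational table $\varphi$ satisfies
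\[
\E\,\varphi(i_2\wedge n,\,i_3\wedge n)\ge 0
\]
for every exchangeable partition. The same holds for polynomial moment inequalities in the first two age-ordered frequencies. The number two is optimal: with $i_2$ alone, or with the first frequency alone, the problem is decidable. The construction has two further consequences: (i) nonnegativity of a symmetric polynomial in one set of arbitrarily many variables is undecidable, and (ii) the undecidability theorem of Hatami and Norin for graph densities holds already for disjoint unions of at most two even cycles.
\end{abstract}

\section{Introduction.}

Let $\Pi$ be a random partition of $\N=\{1,2,\ldots\}$ and let $\Pi_n$ be its restriction to $[n]=\{1,\ldots,n\}$. The partition is \emph{exchangeable} if the law of each $\Pi_n$ is invariant under permutations of $[n]$. List the blocks so that their least elements $1=i_1<i_2<\ldots$ increase. These integers are the \emph{record indices} of $\Pi$. The limiting relative sizes $X_1,X_2,\ldots$ of the blocks, taken in the same order, are its \emph{age-ordered frequencies}. If there are fewer than $j$ blocks we put $i_j=\infty$ and $X_j=0$.

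For one family of partitions the possible laws of these two sequences are completely understood. An \emph{exchangeable Gibbs partition} of type $\alpha<1$ gives probability
\[
V_{n,k}\prod_{j=1}^k\frac{\Gamma(n_j-\alpha)}{\Gamma(1-\alpha)}
\]
to each partition of $[n]$ with block sizes $n_1,\ldots,n_k$. Gnedin and Pitman \cite{GP} found all the admissible arrays $V$. Griffiths and Span\`o \cite{GS}, extending work of Griffiths and Lessard \cite{GL} on the ages of alleles, proved that the record indices then form a Markov chain with explicit transitions. They also proved that, given this chain,
\[
X_j=\xi_{j-1}\prod_{k\ge j}(1-\xi_k),\qquad j=1,2,\ldots,
\]
where $\xi_0=1$ and the other $\xi_k$ are independent Beta$(1-\alpha,\,i_{k+1}-k\alpha-1)$ variables.

Much less is known outside this family. Nacu \cite{N} showed that the law of the record indices always determines the law of $\Pi$. Pitman \cite[Chapter 2]{CSP} posed the problem of characterizing the laws of record indices which arise in this way. He posed the same problem for the law of $X_1$, the \emph{structural distribution}; partial results are in \cite{PY}. The law of the whole sequence $(X_j)$ is characterized by a symmetry condition \cite{P96}, but that condition does not say which laws of finitely many coordinates can be extended.

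For each $n$, the possible laws of the set of record indices in $[n]$ form a compact convex set $\mathcal R_n$. The usual way to describe such a set, as in the classical moment problems, is to give the linear inequalities which hold on it. For $n=3$ this was in effect done by Zhu \cite{Z}, who found countably many extreme points, coming from uniform distributions and their limit.

In this paper we show that there is no effective description of this kind in general. The key result, stated in Theorem \ref{main}, concerns only the second and third record indices. \emph{There is an integer $n$ such that no algorithm decides, given $\varphi:[n]^2\to\Q$, whether}
\begin{equation}\label{ineq}
\E\,\varphi(i_2\wedge n,\,i_3\wedge n)\ge0\qquad\text{\emph{for every exchangeable partition of} }\N .
\end{equation}
The same is true of inequalities $\E f(X_1,X_2)\ge0$ with $f$ a rational polynomial of degree at most $n$. The neighbouring problems are all decidable, as we prove in section \ref{decide}. These are the inequalities involving only $i_2$ or only $X_1$, the strict inequalities, and the membership of a given rational law in $\mathcal R_n$.

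The closest earlier results come from extremal combinatorics. Hatami and Norin \cite{HN} proved that linear inequalities between graph homomorphism densities are undecidable. Blekherman, Raymond and Wei \cite{BRW} proved an analogue for weighted graphs, using power sums of eigenvalues. Acevedo, Blekherman, Debus and Riener \cite{ABDR} treated polynomials which are symmetric in each of several groups of variables, and trace inequalities in several matrices. From these papers we take the general plan, which is to reduce from Hilbert's tenth problem and to enforce integrality by a penalty. In all of them each Diophantine unknown has its own real parameter, carried by its own part of the graph or its own group of variables. A partition has a single sequence of frequencies, and to our knowledge the case of one group of variables was open. Moreover, (\ref{ineq}) sees the frequencies only in pairs. A nonzero polynomial in two variables vanishes at most on a curve, so a penalty on pairs leaves only one real parameter free.

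We proceed in three steps. We (i) replace a Diophantine equation by linear equations whose coefficients depend on one unknown real number $y$; (ii) force the frequencies to take prescribed values $c_uy^{e_u}$, and read off how often each value occurs; (iii) combine these constraints into one inequality. The steps occupy sections \ref{arith}, \ref{geom} and \ref{undec} respectively. In section \ref{conseq} we deduce the results on symmetric polynomials and on graphs.

\section{Paintboxes, power sums and record indices.}

We first recall what is needed from the theory of exchangeable partitions; see \cite{CSP} for details. Let
\[
\nabla=\Big\{p=(p_1,p_2,\ldots):\ p_1\ge p_2\ge\ldots\ge0,\ \sum_jp_j\le1\Big\},
\]
which is compact for coordinatewise convergence. The positive coordinates of $p$, counted with multiplicity, are its \emph{atoms}. In the \emph{paintbox} $p$, each integer independently receives colour $j$ with probability $p_j$, and a colour of its own with the remaining probability. By Kingman's theorem \cite{K}, the exchangeable partitions are exactly the partitions into colour classes obtained from a random $p\in\nabla$.

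Since $p_j\le1/j$, the power sums
\[
s_a(p)=\sum_jp_j^a,\qquad a=2,3,\ldots,
\]
are continuous on $\nabla$. If $B_1,\ldots,B_k$ are disjoint sets with at least two elements each, the probability that each of them is monochromatic is $\prod_js_{|B_j|}(p)$. By M\"obius inversion, the law of $\Pi_n$ under a paintbox is given by explicit integer polynomials in $s_2,\ldots,s_n$.

Put $W_j=X_1+\ldots+X_j$. Pitman \cite{P95} showed that, given the age-ordered frequencies and a value of $\Pi_n$ with $k$ blocks, the integer $n+1$ joins block $j\le k$ with probability $X_j$, and is a record index with probability $1-W_k$. In particular, for $a\ge1$ and $r\ge0$,
\begin{equation}\label{wait}
\PP(i_2>a)=\E X_1^{a-1},\qquad
\PP(i_2=a+1,\ i_3>a+1+r)=\E\big[X_1^{a-1}(1-X_1)W_2^{\,r}\big].
\end{equation}
The next lemma is the case of two blocks in Nacu's inversion \cite{N}.

\begin{lemma}\label{transl}
For every exchangeable partition and all $a,b\ge2$ we have $\E s_a=\E X_1^{a-1}=\PP(i_2>a)$ and
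\[
\E(s_as_b-s_{a+b})=\E\big[X_1^{a-1}(1-X_1)X_2^{b-1}\big]
=\sum_{k=0}^{b-1}(-1)^k\binom{b-1}{k}\PP(i_2=a+1+k,\ i_3>a+b).
\]
\end{lemma}

\begin{proof}
The first three quantities all equal the probability that $\Pi_a$ has one block. The two expectations in the display both equal the probability that the blocks of $\Pi_{a+b}$ are $[a]$ and its complement. For the last equality, expand $X_2^{b-1}=(W_2-X_1)^{b-1}$ and use (\ref{wait}).
\end{proof}

We call \emph{quadratic function} any rational linear combination of the functions $s_a$ and $s_as_b$ with $a,b\ge2$. Its \emph{order} is the least of the numbers $a$, respectively $a+b$, over the terms which occur. Since $s_a\le p_1^{a-1}$, a quadratic function $F$ of order at least $\Lambda$ satisfies
\begin{equation}\label{size}
|F(p)|\le C_F\,p_1^{\Lambda-2},\qquad p\in\nabla\setminus\{0\}.
\end{equation}
If $H\in\Q[x,x']$ is divisible by $x^2x'^2$, then
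\[
\langle H\rangle(p)=\sum_{j,k}H(p_j,p_k)
\]
is a quadratic function. Its order is at least the least total degree of a monomial of $H$.

\subsection{Problems which can be decided.}\label{decide}

We use Tarski's theorem \cite{T} that the first-order theory of the ordered field of real numbers is decidable. In particular, one can decide whether a finite system of rational polynomial equations and inequalities has a real solution.

\begin{proposition}\label{one}
There is an algorithm which, given $n$ and $\varphi:[n]\to\Q$, decides whether $\E\varphi(i_2\wedge n)\ge0$ for every exchangeable partition. The same holds for inequalities $\E f(X_1)\ge0$ with $f\in\Q[x]$.
\end{proposition}

\begin{proof}
By Lemma \ref{transl}, both questions ask whether a function $F(p)=c+\sum_j\phi(p_j)$ is nonnegative on $\nabla$, where $c\in\Q$ and $\phi\in\Q[x]$ is divisible by $x^2$. Assume $\phi\neq0$, and let $p$ minimize $F$.

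If the lowest nonzero coefficient of $\phi$ is positive, compute a rational $\eta>0$ with $\phi>0$ on $(0,\eta]$. Then $p$ has no atom in $(0,\eta]$, since deleting it would lower $F$. If that coefficient is negative, compute $\eta$ with $\phi''<0$ on $(0,2\eta]$. Then $p$ has at most one atom in $(0,\eta]$, since merging two would lower $F$. In both cases $p$ has at most $1+1/\eta$ atoms, and Tarski's theorem applies.
\end{proof}

\begin{proposition}\label{member}
(i) Every point of $\mathcal R_n$ comes from a mixture of at most $2^n$ paintboxes, each with finitely many atoms.

(ii) There is an algorithm which, given $n$ and a closed rational polyhedron $\mathcal P$, decides whether $\mathcal P$ meets $\mathcal R_n$. In particular one can decide whether a rational law belongs to $\mathcal R_n$, and whether a strict rational linear inequality holds on $\mathcal R_n$.
\end{proposition}

\begin{proof}
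(i) The set $\mathcal R_n$ is the convex hull of a continuous image of $\nabla$. By Carath\'eodory's theorem it is enough to treat one paintbox $p$ with infinitely many atoms. Choose $n$ of its atoms with distinct values. At these values the map $(t_1,\ldots,t_n)\mapsto(\sum_kt_k^a)_{1\le a\le n}$ is locally invertible, because its Jacobian is a multiple of a Vandermonde determinant. We may therefore delete all atoms beyond a large index and move the chosen ones slightly, keeping $\sum_jp_j$ and $s_2,\ldots,s_n$ unchanged.

(ii) For $r=n,n+1,\ldots$ ask two questions, both decidable by Tarski's theorem. Is there a mixture of $2^n$ paintboxes with at most $r$ atoms each which gives a point of $\mathcal P$? If so, answer yes. Is there an exchangeable partition of $[r]$ which gives a point of $\mathcal P$? If not, answer no. If the second question always has a positive answer, a diagonal argument produces an exchangeable partition of $\N$ giving a point of the closed set $\mathcal P$. By (i), the first question then has a positive answer for some $r$. So the procedure stops.
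\end{proof}

\section{Diophantine equations and one real multiplier.}\label{arith}

Fix a recursively enumerable set $S\subseteq\N$, and write $\N_0=\N\cup\{0\}$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, there is an integer polynomial $q$ such that $m\in S$ if and only if $q(m,a_2,\ldots,a_k)=0$ has a solution in $\N_0$.

We shall turn this into a system which is linear in its integer unknowns. All the $a_j$ are stored in the minimal polynomial of one real number $y$, and multiplication by $y$ then multiplies by all of them at once. It is known that multiplication by a \emph{fixed} irrational number can make additive arithmetic undecidable when quantifiers alternate; see \cite{HNP} and the references there. Here the multiplier is one of the unknowns and all quantifiers are existential.

\begin{lemma}\label{linear}
There are an integer $d$, a finite set $I$ with a distinguished element $o$, and finitely many forms
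\[
L_\ell(z;y)=\sum_{u\in I}b_{\ell u}\,y^{d_{\ell u}}z_u,\qquad b_{\ell u}\in\mathbb Z,\quad d_{\ell u}\in\{0,\ldots,d\},
\]
in which one coefficient equals $-m$ and all other data are independent of $m\in\N$, with the following properties.

(i) If $m\in S$, there are arbitrarily small $y>0$ for which the forms have a common zero $z\in\N_0^I$ with $z_o=1$ and $\max_uz_u\le y^{-2d}$.

(ii) For every $r>0$ there is $\gamma>0$, independent of $m$, such that
\[
\max_\ell|L_\ell(z;y)|\ge y^{\gamma}
\]
whenever $m\notin S$, $0<y\le1/2$, and $z\in\N_0^I\setminus\{0\}$ satisfies $z_o\le1$ and $\max_uz_u\le y^{-r}$.
\end{lemma}

\begin{proof}
By naming products with new unknowns, we may assume that $m\in S$ if and only if a fixed system of integer equations of degree at most two has a solution $(a_1,\ldots,a_{d-1})\in\N_0^{d-1}$ with $a_1=m$. We may also assume that $d\ge3$ and that $a_{d-1}$ does not occur in the system. With $a_0=1$, each equation reads $\sum_{0\le k,j<d}q_{kj}a_ka_j=0$.

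Take unknowns $z_{kj}$, with $0\le k<d$ and $0\le j\le d$, and let $z_o=z_{00}$. The forms which do not involve $y$ are
\begin{equation}\label{intforms}
z_{01}-mz_{00},\qquad z_{k0}-z_{0k},\qquad z_{kd}-z_{k0},\qquad\sum_{0\le k,j<d}q_{kj}z_{kj},
\end{equation}
the second and third for each $k<d$ and the last for each equation. The remaining forms are
\[
P_k(y)=z_{kd}-2\sum_{j=0}^{d-1}z_{kj}\,y^{d-j},\qquad 0\le k<d.
\]

(i) Given a solution with $a_1=m$, put $a_d=1$ and $z_{kj}=a_ka_j$. The forms (\ref{intforms}) vanish, and $P_k=a_kP_0$. The polynomial $P_0$ decreases from $1$ to $-\infty$ on $[0,\infty)$; let $y$ be its positive root. Then $2a_jy^{d-j}\le1$ for $j<d$. Hence $y<1$ and every $a_j$ is at most $y^{-d}$. Also $2a_{d-1}y\le1$, and $a_{d-1}$ may be chosen as large as we like.

(ii) The forms (\ref{intforms}) take integer values, so we may assume that they vanish. Suppose first that $z_{00}=0$, and hence $z_{0d}=0$. If the row $(z_{0j})_j$ is nonzero, then $P_0(y)\le-2y^d$. If it is zero, then $z_{kd}=z_{k0}=z_{0k}=0$ for every $k$, and any nonzero row $k$ gives $P_k(y)\le-2y^d$.

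Now let $z_{00}=1$ and put $a_j=z_{0j}$, so that $a_0=a_d=1$ and $z_{kd}=z_{k0}=a_k$. The polynomial
\[
Y^dP_0(1/Y)=Y^d-2\sum_{j=0}^{d-1}a_jY^j
\]
satisfies Eisenstein's criterion at $2$. Thus $P_0$ is irreducible over $\Q$, of degree $d$. The polynomials
\[
R_k(Y)=P_k(Y)-a_kP_0(Y)=-2\sum_{j=1}^{d-1}(z_{kj}-a_ka_j)Y^{d-j}
\]
have degree less than $d$. If they were all zero, $(a_j)$ would solve the system with $a_1=m$, contrary to $m\notin S$. So some $R_k$ is nonzero, and its resultant with $P_0$ is a nonzero integer.

This resultant equals $UP_0+VR_k$, where $U$ and $V$ have degree less than $d$ and their coefficients are, up to sign, minors of the Sylvester matrix. The entries of that matrix are at most $4y^{-2r}$ in absolute value. Evaluating at $Y=y$, and absorbing constants into powers of $1/y\ge2$, we obtain $1\le y^{-\gamma}\max(|P_0(y)|,|P_k(y)|)$ with $\gamma$ depending only on $d$ and $r$. Taking $\gamma\ge d$ covers the earlier cases too.
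\end{proof}

\section{Paintboxes whose atoms depend on one parameter.}\label{geom}

We keep $d$ and $I$ from Lemma \ref{linear}. By the prime number theorem we can choose distinct primes $e_u$, $u\in I$, whose minimum $e_-$ and maximum $e_+$ satisfy
\begin{equation}\label{expo}
e_->4d,\qquad \rho:=e_+/e_-\le 11/10 .
\end{equation}
Give each $u\in I$ a \emph{twin} $\bar u$, with $e_{\bar u}=e_u$. The elements of $I$ and their twins are the \emph{types}. No three types have the same exponent. Choose a different prime $c_u$ for each type, and put
\[
x_u(y)=c_uy^{e_u},\qquad y>0 .
\]
For a vector $\bN=(N_u)$ of nonnegative integers, the \emph{model} $[y,\bN]$ is the finite collection with $N_u$ atoms of size $x_u(y)$ for each type $u$. Power sums, and hence quadratic functions, are defined on models whether or not the total mass is at most one.

Every ordered pair of atoms of a model lies on the diagonal $x=x'$ or on one of the curves
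\[
\Gamma_{uv}=\{(x_u(y),x_v(y)):y>0\},\qquad u\ne v .
\]
In logarithmic coordinates $\Gamma_{uv}$ is the line
\[
\log x'=\frac{e_v}{e_u}\log x+\Big(\log c_v-\frac{e_v}{e_u}\log c_u\Big).
\]
The logarithms of distinct primes are linearly independent over $\Q$. So the intercept is nonzero and determines $(u,v)$, and these lines are distinct from each other and from the diagonal. Define
\begin{equation}\label{defD}
g_{uv}=\Big(\frac{x}{c_u}\Big)^{e_v}-\Big(\frac{x'}{c_v}\Big)^{e_u},\qquad
g=(x-x')\prod_{u\ne v}g_{uv},\qquad D=\langle x^2x'^2g^2\rangle .
\end{equation}
The zero set of $g_{uv}$ in the open positive quadrant is $\Gamma_{uv}$. Thus $D$ is a nonnegative quadratic function which vanishes on all models.

\subsection{Approximation by a model.}

The next lemma is a quantitative converse. Its main point is that constraints on pairs of atoms can be met simultaneously only with a common value of $y$.

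\begin{lemma}\label{rigid}
There are positive constants $\kappa$, $C$ and $\varepsilon_0<1$ with the following property. Let $p\in\nabla$ and $\delta$ satisfy
\[
0<p_1\le\varepsilon_0,\qquad 0<\delta\le\varepsilon_0,\qquad D(p)\le\delta^2p_1^{\kappa}.
\]
Then there is a model $[y,\bN]$ with $\bN\ne0$, $\max_uN_u\le y^{-e_+}$ and $y^{e_+}\le p_1\le Cy^{e_-}$, such that
\begin{equation}\label{approx}
|F(p)-F[y,\bN]|\le C_F\,\delta\,p_1^{\Lambda-4}
\end{equation}
for every quadratic function $F$ of order at least $\Lambda$. The constant $C_F$ does not depend on $p$ or $\delta$.
\end{lemma}

\begin{proof}
During the proof we decrease $\varepsilon_0$ and increase $\kappa$ finitely many times. Call an atom \emph{large} if it is at least $p_1^2$, and \emph{small} otherwise.

\emph{Small atoms.} By (\ref{expo}), $2e_-\ge e_++1$. So for $0<x'<p_1^2$, each factor of $g(p_1,x')$ is at least a positive constant times $p_1^{e_+}$. Keeping in $D(p)$ only the pairs $(p_1,p_j)$ with $p_j$ small, we get, for $\kappa$ large,
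\begin{equation}\label{small}
\sum_{p_j\text{ small}}p_j^2\le\delta^2\le\delta .
\end{equation}

\emph{Pairs of large atoms.} Put $\lambda_u(x)=e_u^{-1}\log(x/c_u)$, so that $\lambda_u(x_u(y))=\log y$. The \emph{defects} of a pair $(x,x')$ are the numbers $|\log x-\log x'|$ and $|\lambda_u(x)-\lambda_v(x')|$, $u\ne v$. There is one defect for each factor of $g$, and it is proportional to the distance from the corresponding line in logarithmic coordinates. Two distinct lines stay a positive distance apart outside a bounded set. Hence there is $\eta>0$ such that, for $x,x'\le\varepsilon_0$, at most one defect is less than $\eta$. We take $\varepsilon_0<\eta/2$.

For large atoms $x,x'$, the mean value theorem shows that each factor of $g(x,x')$ has absolute value at least a positive constant times $p_1^{2e_+}$ times its defect. Since $p_1^8g(x,x')^2\le D(p)$, the least defect is at most $\delta$ when $\kappa$ is large. So exactly one of the following holds:
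\begin{itemize}
\item[(a)] $|\log x-\log x'|\le\delta$;
\item[(b)] $|\lambda_u(x)-\lambda_v(x')|\le\delta$ for a unique pair of types $u\ne v$.
\end{itemize}
Relation (a) is transitive, because $2\delta<\eta$. Choose one representative from each of its classes, with $p_1$ among the representatives. Any two representatives satisfy (b); we say that this pair gives $x$ the label $u$ and $x'$ the label $v$.

\emph{Consistency of the labels.} We claim that a representative receives the same label from all pairs containing it. Take three representatives with logarithms $t_1,t_2,t_3$, the indices being read modulo $3$. Let $u_k\ne v_k$ be the labels given by the pair $(k,k+1)$ to its first and second member. We must show that $v_k=u_{k+1}$.

With $\beta_u=e_u^{-1}\log c_u$, condition (b) reads
\[
\frac{t_k}{e_{u_k}}-\frac{t_{k+1}}{e_{v_k}}=\beta_{u_k}-\beta_{v_k}+O(\delta),\qquad k=1,2,3.
\]
Define positive rationals $r_1,\ldots,r_4$ by $r_1=1$ and $r_{k+1}=r_ke_{u_{k+1}}/e_{v_k}$. Multiplying the $k$-th equation by $r_k$ and adding gives
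\[
(1-r_4)\frac{t_1}{e_{u_1}}=\sum_{k=1}^3r_k(\beta_{u_k}-\beta_{v_k})+O(\delta).
\]
There are finitely many choices of labels, while $|t_1|\ge|\log\varepsilon_0|$ and $\delta\le\varepsilon_0$. For $\varepsilon_0$ small it follows first that $r_4=1$, and then that the sum on the right is zero.

The $\beta_u$ are linearly independent over $\Q$. So if we draw the three arrows $u_k\to v_k$ with weights $r_k$, the incoming and outgoing weights agree at every type. There are no loops, hence the arrows meet either two or three types. If they meet two, one weight is the sum of the other two. This is impossible, because $r_4=r_1$ implies that any two of the weights have ratio at most $\rho<2$.

The arrows therefore form a directed triangle on distinct types $u_1,u_2,u_3$, and the weights are equal. Equality of the weights means that $e_{v_k}=e_{u_{k+1}}$ for all $k$. In the triangle, either $v_k=u_{k+1}$ for all $k$ or $v_k=u_{k-1}$ for all $k$. In the second case the three types would have the same exponent, which is excluded. This proves the claim.

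\emph{The model.} Give each large atom $p_j$ the label $u(j)$ of its representative; if there is only one class, use any type. Let $N_u$ be the number of large atoms with label $u$, and define $y$ by $p_1=x_{u(1)}(y)$. Then $y<1$ and $y^{e_+}\le p_1\le Cy^{e_-}$. By (a) and (b),
\[
|\log p_j-\log x_{u(j)}(y)|\le2e_+\delta
\]
for every large atom. In particular $p_j\ge x_{u(j)}(y)/2\ge y^{e_+}$, so $N_u\le y^{-e_+}$. Together with (\ref{small}), the same estimate gives
\[
|s_a(p)-s_a[y,\bN]|\le C_a\delta\,s_a(p)+p_1^{a-2}\delta\le(C_a+1)\,\delta\,p_1^{a-2},\qquad a\ge2 .
\]
Both $s_a(p)$ and $s_a[y,\bN]$ are thus $O(p_1^{a-2})$, and (\ref{approx}) follows term by term.
\end{proof}

\subsection{Counting the atoms of each type.}

The size of one atom does not reveal its type, but a pair of atoms of different types is identified by the curve on which it lies. Quadratic functions can therefore read off the products $N_uN_v$ with $u\ne v$. The squares $N_u^2$ are available only in one sum, and this is the reason for introducing twins.

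\begin{lemma}\label{count}
There is a constant $\nu>0$ such that the following holds for every integer $K$. Each $O(y^K)$ denotes a polynomial in $y$ which is divisible by $y^K$ and does not depend on $\bN$.

(i) If $u\ne v$ and $t\ge\nu$ is a multiple of $\gcd(e_u,e_v)$, there is a quadratic function of order at least $(t-\nu)/e_+$ whose value at $[y,\bN]$ is $N_uN_v\,(y^t+O(y^K))$.

(ii) If $a\ge\nu$ is an integer, there is a quadratic function of order at least $a-\nu$ whose value at $[y,\bN]$ is $\sum_uN_u^2\,(x_u(y)^a+O(y^K))$.
\end{lemma}

\begin{proof}
(i) Let $f=\gcd(e_u,e_v)$ and $h=x^2x'^2g/g_{uv}$. The polynomial $h$ vanishes on the diagonal and on every curve other than $\Gamma_{uv}$. On $\Gamma_{uv}$ it is a nonzero polynomial in $y^f$, say $y^{\mu}h_0(y^f)$ with $f\mid\mu$ and $h_0(0)\ne0$. Take $\nu\ge\mu+e_+^2$.

Truncating the power series $y^{t-\mu}/h_0(y^f)$ gives a rational polynomial $R(y)$ with
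\[
y^\mu h_0(y^f)R(y)=y^t+O(y^K).
\]
Each exponent $k$ in $R$ is a multiple of $f$ and satisfies $k\ge t-\mu\ge e_ue_v$. Hence $k=ae_u+be_v$ with $a,b\in\N_0$, and $a+b\ge(t-\nu)/e_+$. Replace $y^k$ by $(x/c_u)^a(x'/c_v)^b$. This yields a polynomial $\tilde R(x,x')$ which equals $R(y)$ on $\Gamma_{uv}$, and $\langle h\tilde R\rangle$ is the required function.

(ii) Let $h=x^2x'^2g/(x-x')$. It vanishes on every $\Gamma_{uv}$, and $h(x,x)=x^\mu h_0(x)$ with $h_0(0)\ne0$. Take $\nu\ge\mu$, and use $\langle hR\rangle$, where $R(x)$ is a truncation of $x^{a-\mu}/h_0(x)$.
\end{proof}

\section{Inequalities for two record indices.}\label{undec}

\subsection{A family of quadratic functions.}

\begin{proposition}\label{quad}
For every recursively enumerable $S\subseteq\N$ there are quadratic functions $F^{(0)},\ldots,F^{(A)}$ such that $F_m=\sum_km^kF^{(k)}$ has the following properties for every $m\in\N$.

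(i) If $m\notin S$, then $F_m\ge0$ on $\nabla$.

(ii) If $m\in S$, then $F_m(p)<0$ for some $p\in\nabla$ with finitely many atoms and $\sum_j\sqrt{p_j}\le1$.
\end{proposition}

\begin{remark}
We shall add to $D$ three terms, each much smaller than the one before when $y$ is small. The first makes twins carry the same integer. The second imposes the equations of Lemma \ref{linear}. The third is negative when $z_o=1$. A final term takes care of the paintboxes which are not close to $0$.
\end{remark}

\begin{proof}
\emph{Choice of the exponents.} Take $\gamma$ from Lemma \ref{linear} with $r=e_+$, take $\kappa$ from Lemma \ref{rigid}, and take $\nu$ from Lemma \ref{count}. Let $E$ be a large integer. For each form $L_\ell$, let $w_\ell$ be the least integer such that
\[
w_\ell\ge(E+2)e_+\qquad\text{and}\qquad e_u\mid w_\ell+d_{\ell u}\quad\text{for all }u\in I .
\]
It exists by the Chinese remainder theorem. Put $w=\max_\ell w_\ell$, let $J$ be the least integer with
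\[
Je_-\ge2w+2\gamma+2e_++1,
\]
and put $\Lambda=2E/\rho-\nu$. As $E\to\infty$ we have $w=Ee_++O(1)$, and hence
\[
Je_+=2\rho^2Ee_-+O(1),\qquad \tfrac32\Lambda e_-=3\rho^{-1}Ee_-+O(1).
\]
By (\ref{expo}), $\rho^3<3/2$. We can therefore fix $E$ so that
\begin{equation}\label{choice}
\Lambda\ge\kappa+7,\qquad \tfrac12(3\Lambda-\kappa-17)\,e_-\ge Je_++1 .
\end{equation}
From now on $C$ denotes constants which may depend on all these choices, but not on $m$, $y$, $\bN$ or $p$.

\emph{Definition of $Q$.} For a model $[y,\bN]$ and $u\in I$ put $z_u=N_u/c_{\bar u}^E$ and $\bar z_u=N_{\bar u}/c_u^E$. Writing $x_u=x_u(y)$, define
\begin{align*}
Q_1&=\sum_{u\in I}\big(N_ux_u^E-N_{\bar u}x_{\bar u}^E\big)^2
=\sum_{u\in I}y^{2Ee_u}\big(N_uc_u^E-N_{\bar u}c_{\bar u}^E\big)^2,\\
Q_2&=\sum_\ell y^{2w_\ell}L_\ell(z;y)\,L_\ell(\bar z;y),\\
Q_3&=\bar z_oN_ox_o^J+z_o\sum_{v\ne o}N_vx_v^J-\tfrac32\,s_J[y,\bN],
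\end{align*}
where the last sum runs over all types other than $o$.

The expression $Q_1+Q_2+Q_3$ is a linear combination of $s_J$, of $\sum_uN_u^2x_u^{2E}$ summed over all types, and of terms $N_uN_vy^t$ with $u\ne v$ and $t\ge2Ee_-$. In each of the latter, $\gcd(e_u,e_v)$ divides $t$. Indeed the greatest common divisor is $1$ except for a pair of twins $u,\bar u$, and for such a pair $t$ is $2Ee_u$, $2(w_\ell+d_{\ell u})$ or $Je_u$. The coefficients are rational polynomials in $m$ of degree at most two.

Apply Lemma \ref{count} to these terms with $K=(J+2)e_++3$. We obtain
\[
Q=Q^{(0)}+mQ^{(1)}+m^2Q^{(2)},
\]
where the $Q^{(k)}$ are quadratic functions of order at least $\Lambda$. Call a model \emph{moderate} if $\bN\ne0$, $\max_uN_u\le y^{-e_+}$ and $my\le1$. On moderate models,
\begin{equation}\label{err}
\big|Q[y,\bN]-(Q_1+Q_2+Q_3)\big|\le Cm^2y^{K-2e_+}\le Cy^{Je_++1}.
\end{equation}
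On moderate models we also have
\begin{equation}\label{crude}
|Q_2|\le Cm^2y^{2(E+2)e_+-2e_+}\le Cy^{2Ee_++1},\qquad
|Q_3|\le Cy^{Je_--2e_+}\le Cy^{2w+2\gamma+1}.
\end{equation}
Note that $2Ee_+\le2w+2\gamma\le Je_+$.

\emph{Positivity on models.} Let $m\notin S$. We claim that there is $y_0>0$, independent of $m$, such that every moderate model with $y\le y_0$ satisfies
\begin{equation}\label{margin}
Q_1+Q_2+Q_3\ge\tfrac12\,y^{Je_+}.
\end{equation}
If $z\ne\bar z$, one of the integers $N_uc_u^E-N_{\bar u}c_{\bar u}^E$ is nonzero. Then $Q_1\ge y^{2Ee_+}$, and (\ref{margin}) follows from (\ref{crude}).

Suppose that $z=\bar z$. As $c_u$ and $c_{\bar u}$ are coprime, $z$ is a nonzero vector of nonnegative integers, each at most $y^{-e_+}$. Moreover
\begin{equation}\label{equal}
Q_1=0,\qquad Q_2=\sum_\ell y^{2w_\ell}L_\ell(z;y)^2,\qquad Q_3=\big(z_o-\tfrac32\big)s_J[y,\bN],
\end{equation}
and $s_J[y,\bN]\ge y^{Je_+}$. If $z_o\ge2$ this gives (\ref{margin}) at once. If $z_o\le1$, Lemma \ref{linear}(ii) gives $Q_2\ge y^{2w+2\gamma}$, and (\ref{margin}) follows from the bound on $Q_3$ in (\ref{crude}).

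\emph{Positivity near $0$.} Still assuming $m\notin S$, we show that for some $\varepsilon>0$, independent of $m$,
\begin{equation}\label{local}
D(p)+Q(p)\ge0\qquad\text{whenever }p\in\nabla\text{ and }p_1\le\varepsilon m^{-e_+}.
\end{equation}
The case $p_1=0$ is trivial. Otherwise $m\le1/p_1$, so (\ref{size}) gives $|Q(p)|\le Cp_1^{\Lambda-4}$. If $D(p)\ge p_1^{\Lambda-5}$, then (\ref{local}) holds for $\varepsilon$ small.

If $D(p)<p_1^{\Lambda-5}$, apply Lemma \ref{rigid} with $\delta=p_1^{(\Lambda-5-\kappa)/2}$, which is at most $p_1$ by (\ref{choice}). The resulting model has $y\le\varepsilon^{1/e_+}/m$, so it is moderate. By (\ref{approx}), the bound $p_1\le Cy^{e_-}$ and (\ref{choice}),
\[
|Q(p)-Q[y,\bN]|\le Cm^2\delta\,p_1^{\Lambda-4}\le Cp_1^{(3\Lambda-\kappa-17)/2}\le Cy^{Je_++1}.
\]
With (\ref{err}) and (\ref{margin}) this yields $Q(p)\ge\frac12y^{Je_+}-Cy^{Je_++1}$, which is positive for $\varepsilon$ small. Since $D\ge0$, (\ref{local}) is proved.

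\emph{Proof of (i).} Put $B=2J+1$. We have $|Q|\le Cm^2$ on $\nabla$, while $s_B(p)\ge\varepsilon^Bm^{-Be_+}$ outside the range of (\ref{local}). Hence, for a large integer $A$ independent of $m$, the function
\[
F_m=D+Q+Am^As_B
\]
is nonnegative on $\nabla$ for every $m\notin S$.

\emph{Proof of (ii).} Let $m\in S$, and take $y$ and $z$ from Lemma \ref{linear}(i). Put $N_u=c_{\bar u}^Ez_u$ and $N_{\bar u}=c_u^Ez_u$ for $u\in I$. The square roots of the atoms of $[y,\bN]$ have sum at most $Cy^{e_-/2-2d}$. By (\ref{expo}) this is at most $1$ for small $y$. The model then defines a point $p\in\nabla$, and it is moderate once $y\le1/m$.

We have $D(p)=0$. By (\ref{equal}), $Q_1=Q_2=0$ and $Q_3\le-\frac12y^{Je_+}$. Finally $s_B(p)\le p_1^{2J}\le Cy^{2Je_-}\le Cy^{Je_++1}$. So (\ref{err}) gives
\[
F_m(p)\le-\tfrac12y^{Je_+}+C(1+Am^A)\,y^{Je_++1}.
\]
For fixed $m$ we may take $y$ arbitrarily small, and the right-hand side is then negative.
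\end{proof}

\subsection{Undecidability.}

\begin{theorem}\label{main}
There is an integer $n$ for which both of the following problems are undecidable.

(i) Given $\varphi:[n]^2\to\Q$, is $\E\,\varphi(i_2\wedge n,\,i_3\wedge n)\ge0$ for every exchangeable partition of $\N$?

(ii) Given a rational polynomial $f$ of degree at most $n$, is $\E f(X_1,X_2)\ge0$ for every exchangeable partition of $\N$?

\noindent In each case the instances with a negative answer form a many-one complete recursively enumerable set.
\end{theorem}

\begin{proof}
Apply Proposition \ref{quad} to a many-one complete recursively enumerable set $S$, such as the halting set. Only finitely many terms $s_a$ and $s_as_b$ occur in the functions $F_m$. Choose $n$ larger than all the corresponding numbers $a$ and $a+b$. Lemma \ref{transl} gives tables $\varphi_m$ and polynomials $f_m$ such that, for every exchangeable partition,
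\[
\E F_m(p)=\E\,\varphi_m(i_2\wedge n,\,i_3\wedge n)=\E f_m(X_1,X_2).
\]
Their coefficients are fixed rational polynomials in $m$, so they are computable from $m$. By Kingman's theorem the common expectation is always nonnegative if and only if $F_m\ge0$ on $\nabla$, that is, if and only if $m\notin S$.

Conversely, an inequality which fails does so for a deterministic paintbox. By continuity it then fails for a paintbox with finitely many atoms, all rational. A search through these shows that the negative instances are recursively enumerable.
\end{proof}

\begin{corollary}
Let $n$ be as in Theorem \ref{main}.

(i) No recursively enumerable family of valid inequalities of the form (\ref{ineq}) contains them all. In particular, every sound and recursively axiomatized proof system fails to prove one of them.

(ii) The minimum of $\E\,\varphi(i_2\wedge n,\,i_3\wedge n)$ is always attained by a paintbox with finitely many atoms. The least possible number of atoms is not bounded by any computable function of $\varphi$.
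\end{corollary}

\begin{proof}
If both the valid and the invalid inequalities were recursively enumerable, validity would be decidable. This gives (i). The first part of (ii) follows from Proposition \ref{member}(i). A computable bound would make validity decidable by Tarski's theorem.
\end{proof}

\begin{remark}
Theorem \ref{main} does not depend on allowing singleton blocks or finitely many atoms. The set $\{F_m<0\}$ is open. The Poisson--Dirichlet law of the ranked frequencies of an Ewens partition charges every nonempty open subset of $\nabla$: by the stick-breaking construction its support contains all finite probability vectors, and these are dense. So the theorem remains true for the partitions whose ranked frequencies have a bounded density with respect to a fixed Poisson--Dirichlet law.
\end{remark}

\begin{remark}
The value of $n$ given by the proof is very large, and we have not tried to estimate it. The argument says nothing about inequalities which involve only the number of blocks of a single $\Pi_n$, the setting of \cite{Z}.
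\end{remark}

\section{Symmetric polynomials and densities of cycles.}\label{conseq}

Proposition \ref{quad} also gives stronger forms of the undecidability theorems recalled in the introduction. The first replaces the several groups of variables, or several matrices, of \cite{ABDR} by a single one.

\begin{corollary}\label{sym}
There is an integer $n$ for which the following problem is undecidable. Given a rational polynomial in the power sums $\pi_a=\sum_{j=1}^rt_j^a$, homogeneous of degree $2n$ in the $t_j$, decide whether it is nonnegative on $\mathbb R^r$ for every $r$. Equivalently, it is undecidable whether such a polynomial in the traces $\operatorname{tr}M^a$ is nonnegative for every real symmetric matrix $M$ of every size.
\end{corollary}

\begin{proof}
Take $S$, $F_m$ and $n$ as in the proof of Theorem \ref{main}. Replace each $s_a$ in $F_m$ by $\pi_{2a}/\pi_2^a$ and multiply by $\pi_2^n$. The result is homogeneous of degree $2n$. At $t\ne0$ it has the sign of $F_m$ at the ranked probability vector $(t_j^2/\pi_2)_j$. Finite probability vectors are dense in $\nabla$, so it is nonnegative for every $r$ if and only if $m\notin S$. For matrices, let the $t_j$ be the eigenvalues.
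\end{proof}

For finite simple graphs $H$ and $G$, let $t(H,G)$ be the probability that a uniformly random map from the vertices of $H$ to those of $G$ sends edges to edges. Hatami and Norin \cite{HN} proved that it is undecidable whether an inequality $\sum_kb_k\,t(H_k,G)\ge0$ holds for all $G$. Very simple graphs $H_k$ turn out to be enough.

\begin{corollary}\label{graphs}
There is a finite list of graphs $H_k$, each an even cycle or a disjoint union of two even cycles, for which it is undecidable whether given rationals $b_k$ satisfy
\[
\sum_kb_k\,t(H_k,G)\ge0\qquad\text{for every finite simple graph }G .
\]
The problem remains undecidable if $G$ is restricted to disjoint unions of complete graphs.
\end{corollary}

\begin{proof}
Let $C_{2a}$ be the cycle of length $2a$. In $F_m$, replace $s_a$ by $t(C_{2a},G)$ and $s_as_b$ by
\[
t(C_{2a}\sqcup C_{2b},G)=t(C_{2a},G)\,t(C_{2b},G).
\]
Let $G$ have $r$ vertices and adjacency eigenvalues $\theta_j$, and put $p_j=(\theta_j/r)^2$, in decreasing order. Then $\sum_jp_j\le1$ and $t(C_{2a},G)=s_a(p)$ for $a\ge2$. So for $m\notin S$ the inequality holds for all graphs.

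For $m\in S$, take $p$ from Proposition \ref{quad}(ii). Since $\sum_j\sqrt{p_j}\le1$, there is a graph $G_r$ on $r$ vertices consisting of disjoint complete graphs of sizes $\lfloor r\sqrt{p_j}\rfloor$ and of isolated vertices. As $r\to\infty$ we have $t(C_{2a},G_r)\to s_a(p)$, so the inequality fails for large $r$.
\end{proof}

\end{document}
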